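# Natural Varieties with Solvable, but not Uniformly Solvable, Word Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mekler, Nelson and Shelah constructed a finitely based variety whose word problem is solvable for each finite presentation, but not uniformly. They asked for a natural example, and for examples that are congruence modular or lie in a familiar class of algebras. We give two. The first consists of the modules over the ring of difference operators in $n$ variables on which $x_1^3+\cdots+x_n^3$ is invertible. Every finitely generated member has a word problem solvable in polynomial time, but for large $n$ it is undecidable whether a finitely presented member is trivial. The second is a finitely based variety of modular lattices with solvable word problem. Its equational theory can have any prescribed recursively enumerable degree.

## §0. INTRODUCTION

A variety $V$ may have a solvable word problem in either of two senses:

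(1) One algorithm, given a finite presentation and two terms, decides whether the terms are equal in the algebra of $V$ so presented.

(2) Each finitely presented algebra of $V$ has an algorithm of its own for deciding equality of terms.

The word problem of $V$ is called *uniformly solvable* in the first case and *solvable* in the second.

Mekler, Nelson and Shelah [17] showed that these properties differ, even for finitely based varieties of finite type. Their variety has seventeen operations besides its constants, and its laws describe the moves of a universal Turing machine. They asked whether there is a natural example, and proposed looking among the subvarieties of a familiar class of algebras or among congruence modular varieties.

Related examples are the *pseudorecursive* varieties of Wells [18], whose equational theory is undecidable although its $n$-variable part is decidable for every $n$. There are also the variety of Crvenković and Delić [4] and the recursively based semigroup variety of Crvenković and Dolinka [5]. Bodart [3] has separated the two corresponding forms of the subgroup membership problem in a finitely generated group. For the general background see [15]. We know of no earlier finitely based example that is congruence modular, or that is a variety of groups, semigroups, rings or lattices.

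Here we answer the question of [17] in each of its forms. Let $\mathcal M_n$ be the variety of abelian groups with commuting endomorphisms $x_1,\dots,x_n$ and commuting automorphisms $s_1,\dots,s_n$ such that
$$s_ix_j=(x_j+\delta_{ij})s_i\qquad\text{and}\qquad x_1^3+\cdots+x_n^3\ \text{ is invertible.}$$
The inverses are included among the operations. No machine is written into these laws. Under $x_i=z_i\,\partial/\partial z_i$ and $s_i=z_i^{-1}$, they define the modules over a localization of the integral Weyl algebra.

**Theorem A.** *Every finitely generated member of $\mathcal M_n$ has a word problem solvable in polynomial time. For all sufficiently large $n$, the word problem of $\mathcal M_n$ is not uniformly solvable.*

The variety of all modular lattices has unsolvable word problem [10], even for its free members [7]. Our second example is a subvariety of it, with no added operations or constants.

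**Theorem B.** *For each recursively enumerable set $E$ of positive integers there is a finitely based variety $\mathcal L_E$ of modular lattices, generated by lattices of length at most five, with the following properties.*

(i) *For each $n$, one algorithm solves the word problem for all finite presentations with $n$ generators.*

(ii) *The equational theory and the uniform word problem of $\mathcal L_E$ are both Turing equivalent to $E$.*

For nonrecursive $E$, the variety $\mathcal L_E$ therefore has solvable but not uniformly solvable word problem, and it is pseudorecursive.

The two theorems hold for different reasons. In $\mathcal M_n$, inverting the sum of cubes also inverts all its integer translates, and this forces new relations in a finitely presented module. By Hilbert's basis theorem finitely many of these suffice, so each module has an algorithm. But to know whether any new relation is forced, one must solve a Diophantine equation.

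In $\mathcal L_E$, a computation enumerating $E$ is drawn in a projective plane, which forms the lower part of a lattice of length five. Certain lines of the plane are marked by lattice elements lying outside it. These elements are doubly irreducible, so each marked line uses up a generator. The laws make $k\in E$ contradictory only in the presence of $k$ marked lines. A presentation with $n$ generators therefore depends only on $E\cap\{1,\dots,n\}$.

Several of our tools are old. Hilbert's tenth problem was applied to linear differential operators by Denef and Lipshitz [6]; see also [15]. The division algorithm of 2.3 is that of noncommutative Gröbner bases [14]. The free completion of a partial plane is due to Hall [8]. The use of bounded projectivities to obtain finite bases goes back to Baker [1] and Herrmann [9].

We have not computed the least $n$ in Theorem A. We also do not know whether there is a finitely based example among varieties of groups, semigroups or associative rings.

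## §1. DEFINITIONS

A finite presentation in a variety $V$ consists of finitely many generators and finitely many equations between terms in them. Its word problem asks whether a further equation follows from these and the laws of $V$. When $V$ is finitely based, the equations that do follow can be enumerated, uniformly in the presentation.

An algebra is *finitely subdirectly irreducible* if its least congruence is not the intersection of two larger ones. The *length* of a chain is one less than its cardinality, and the length of a lattice is the supremum of the lengths of its chains. We write $a/b$ for the interval $[b,a]$, and call it a *prime quotient* when $a$ covers $b$.

We use the following published results.

**Fact 1.1** (Davis, Putnam, Robinson, Matiyasevich [16]). *There is an integer polynomial $F(z,y_1,\dots,y_l)$ such that the set of natural numbers $z$ for which $F=0$ has a solution in integers is not recursive.*

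**Fact 1.2** (Jónsson [12, 13]; see [11]). (a) *If $\mathcal K$ is a class of lattices closed under ultraproducts, then every finitely subdirectly irreducible member of the variety generated by $\mathcal K$ is a homomorphic image of a sublattice of a member of $\mathcal K$.*

(b) *A variety of lattices is finitely based if its finitely subdirectly irreducible members are the models of one first order sentence.*

**Fact 1.3** (see [2]). *A lattice of finite length is modular if and only if it has a strictly increasing function $h$ satisfying $h(x)+h(y)=h(x\wedge y)+h(x\vee y)$. In that case the height is such a function, and every proper homomorphic image has smaller length. For a nontrivial modular lattice of finite length, the following are equivalent: it is finitely subdirectly irreducible; it is simple; any two prime quotients are connected by a sequence of transpositions.*

## §2. THE VARIETY OF MODULES

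### 2.1 DEFINITION OF THE VARIETY

The variety $\mathcal M_n$ has the operations of an abelian group, together with unary operations $x_i,s_i,s_i^{-1}$ $(1\le i\le n)$ and $u$. Put $p=x_1^3+\cdots+x_n^3$. The laws are those of abelian groups, the additivity of each unary operation, and the operator equations

I. $\quad x_ix_j=x_jx_i,\qquad s_is_j=s_js_i,\qquad s_is_i^{-1}=s_i^{-1}s_i=1$,

II. $\quad s_ix_j=(x_j+\delta_{ij})s_i$,

III. $\quad up=pu=1$.

Let $A=\mathbb Z[x_1,\dots,x_n]$, and let $S$ be the multiplicative set generated by the translates $p(x+a)$, $a\in\mathbb Z^n$. Form the skew Laurent ring
$$R=\bigoplus_{a\in\mathbb Z^n}(S^{-1}A)\,s^a,\qquad s^af(x)=f(x+a)s^a .$$
Every left $R$-module satisfies the laws, with $u=p^{-1}$. Conversely, in a member of $\mathcal M_n$ the operator $p(x+a)=s^aps^{-a}$ is invertible, so $R$ acts. Thus $\mathcal M_n$ is the variety of left $R$-modules.

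### 2.2 NON-UNIFORM SOLVABILITY OF THE WORD PROBLEM

**Theorem 2.1.** *For all sufficiently large $n$, no algorithm decides whether a finite presentation with one generator defines the trivial member of $\mathcal M_n$.*

*Proof.* Let $J$ be a prime ideal of $A$ given by generators. These give a finite presentation of the cyclic module $R/RJ$. Since $RJ=\bigoplus_a s^a(S^{-1}A)J$, this module is trivial exactly when $J$ meets $S$. Writing $\xi$ for the image of $(x_1,\dots,x_n)$ in the domain $A/J$, we obtain
$$R/RJ=0\iff p(\xi+a)=0\ \text{ for some }a\in\mathbb Z^n. \tag{1}$$

We next put Diophantine equations in a convenient form. By naming intermediate results, the equation of Fact 1.1 becomes a system of linear equations and equations $y=y'y''$. Using $2y'y''=(y'+y'')^2-y'^2-y''^2$, we can replace products by squares. A linear equation can be written $0^2=\beta$. Hence there are fixed $m,k\ge1$ for which it is undecidable whether a system
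$$\alpha_i(c)^2=\beta_i(c)\qquad(1\le i\le m) \tag{2}$$
has a solution $c\in\mathbb Z^k$. Here $\alpha_i(c)=\alpha_{i0}+\sum_j\alpha_{ij}c_j$ and $\beta_i(c)=\beta_{i0}+\sum_j\beta_{ij}c_j$ have integer coefficients, and we may assume that every $c_j$ actually occurs.

Let $n\ge m+4k+6$. Given (2), define elements of $B=\mathbb Z[t_1,\dots,t_m,r_1,\dots,r_k]$ by
$$v_j=\sum_i(\alpha_{ij}t_i^2+2\beta_{ij}t_i)\quad(0\le j\le k),\qquad w_j=v_j+r_j\quad(1\le j\le k),$$
$$g=-\sum_it_i^3-6v_0-3\sum_{j=1}^k(w_j^2+w_j+r_j^2+r_j).$$
For $j\ge1$ the polynomial $v_j$ is nonzero and has no constant term. Since $g$ has degree 2 in $r_1$, it is not a cube in the fraction field of $B$. So $B[\theta]$, where $\theta^3=g$, is a domain with $B$-basis $1,\theta,\theta^2$. Let $\xi$ be the $n$-tuple with entries
$$t_i\ \ (1\le i\le m),\qquad w_j,\,-w_j,\,r_j,\,-r_j\ \ (1\le j\le k),\qquad \theta,\qquad 0,\dots,0 .$$
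There are at least five zeros.

The map $x\mapsto\xi$ takes $A$ onto $B[\theta]$, and its kernel $J$ is prime. To write down generators of $J$, identify $t_i,r_j,\theta$ with the corresponding variables of $A$. Then $J$ is generated by $\theta^3-g$ and the polynomials $x_\nu-\xi_\nu$ for the remaining variables. By (1), it suffices to prove that $p(\xi+a)=0$ has an integer solution if and only if (2) has one.

If $\theta$ is shifted by $h$, the coefficient of $\theta^2$ in $p(\xi+a)$ is $3h$. So we need only consider $h=0$. For the paired entries we use
$$(w+b)^3+(-w+b')^3=3dw^2+3ew+b^3+b'^3,\qquad d=b+b',\quad e=b^2-b'^2 .$$
Let $d_j,e_j$ be these numbers for the pair $\pm w_j$, and $d_j',e_j'$ those for the pair $\pm r_j$. Let $a_i$ be the shift of $t_i$. Then
$$p(\xi+a)=3\sum_i(a_it_i^2+a_i^2t_i)-6v_0+3\sum_j\Phi_j+p(a),$$
where
$$\Phi_j=(d_j-1)w_j^2+(e_j-1)w_j+(d_j'-1)r_j^2+(e_j'-1)r_j .$$

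Suppose that $p(\xi+a)=0$. The variable $r_j$ occurs only in $\Phi_j$, in the terms
$$(d_j+d_j'-2)\,r_j^2+\bigl(2(d_j-1)v_j+e_j+e_j'-2\bigr)r_j .$$
Hence $d_j=d_j'=1$ and $e_j+e_j'=2$. As $e_j\equiv d_j\pmod 2$, there are integers $c_j$ with
$$d_j=d'_j=1,\qquad e_j=1-2c_j,\qquad e_j'=1+2c_j. \tag{3}$$
Whenever (3) holds we have $\Phi_j=-2c_jv_j$, and therefore
$$p(\xi+a)=3\sum_i\Bigl(\bigl(a_i-2\alpha_i(c)\bigr)t_i^2+\bigl(a_i^2-4\beta_i(c)\bigr)t_i\Bigr)+p(a). \tag{4}$$
So $a_i=2\alpha_i(c)$ and $a_i^2=4\beta_i(c)$, and $c$ solves (2).

Conversely, let $c$ solve (2). Shift $t_i$ by $2\alpha_i(c)$, the pair $(w_j,-w_j)$ by $(1-c_j,c_j)$, and the pair $(r_j,-r_j)$ by $(1+c_j,-c_j)$. Then (3) holds, and (4) reduces to the integer $p(a)$. Every integer $y$ is a sum of five cubes, because $y-y^3$ is a multiple of 6 and
$$6z=(z+1)^3+(z-1)^3+(-z)^3+(-z)^3.$$
We can therefore shift the zero entries so that $p(a)=0$. ∎

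### 2.3 SOLVABILITY OF THE WORD PROBLEM

**Theorem 2.2.** *Every finitely generated $R$-module has a word problem solvable in polynomial time.*

*Proof.* Let $g_1,\dots,g_r$ generate the module. Let $D$ be the subring of $R$ generated by the $x_i$ and $s_i$, and put
$$N=\Bigl\{v\in D^r:\ \sum_jv_jg_j=0\Bigr\}.$$

An equation of length $\ell$ says that a sum of at most $\ell$ expressions $\pm(f/f')s^ag_j$ is zero. Here $f$ is a product of at most $\ell$ translates of variables, $f'$ is a product of at most $\ell$ translates of $p$, and the entries of $a$ and of all the translations are bounded by $\ell$ in absolute value. Multiply on the left by the product of the denominators, and then by $(s_1\cdots s_n)^\ell$. These are units of $R$, so the equation is equivalent to $v\in N$ for an element $v\in D^r$ of degree $O(\ell^2)$. Since $n$ is fixed, $v$ can be written out in polynomial time. It remains to decide membership in $N$.

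The monomials $x^\alpha s^\beta\varepsilon_j$, with $\alpha,\beta\in\mathbb N^n$ and $\varepsilon_j$ a unit vector, form a $\mathbb Z$-basis of $D^r$. Order them by total degree and then lexicographically. We have
$$x^\gamma s^\delta\cdot x^\alpha s^\beta\varepsilon_j=x^{\alpha+\gamma}s^{\beta+\delta}\varepsilon_j+\text{terms of lower degree}.$$
Thus leading terms multiply as if all the variables commuted. By Hilbert's basis theorem, there are $h_1,\dots,h_l\in N$ whose leading terms generate, over the commutative ring $\mathbb Z[x,s]$, the same module as the leading terms of all nonzero elements of $N$. We build $h_1,\dots,h_l$ into the algorithm.

Let $v\neq0$ have leading term $c\mu$, where $\mu$ is a monomial. Consider those $h_i$ whose leading monomial divides $\mu$, with quotient $\mu_i$ and leading coefficient $c_i$. Write the greatest common divisor of these $c_i$ as $d=\sum k_ic_i$, using a fixed finite table of integers $k_i$. If there are no such $h_i$, or if $d\nmid c$, then $v\notin N$. Otherwise replace $v$ by $v-(c/d)\sum k_i\mu_ih_i$. This lowers the leading monomial and does not affect membership in $N$. Repeat, and accept on reaching $0$.

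If the original $v$ has degree $\Delta$, there are at most $r(\Delta+1)^{2n}$ steps. Since the $h_i$ are fixed, the coefficients of $\mu_ih_i$ are bounded by a polynomial in $\Delta$. Each step therefore multiplies the largest absolute value of a coefficient by at most a polynomial in $\Delta$. So the procedure takes polynomial time. ∎

Theorems 2.1 and 2.2 together give Theorem A.

## §3. THE VARIETY OF MODULAR LATTICES

Fix a recursively enumerable set $E$ of positive integers. We define $\mathcal L_E$ in three stages. A computation is recorded on a board, boards are drawn in planes, and planes are placed in lattices of length five.

### 3.1 BOARDS

Take a Turing machine with tape squares $1,2,\dots$ which, started on the blank tape, runs forever without leaving the tape. Choose it so that it at some time scans square $k$ in a distinguished state if and only if $k\in E$.

Recording the state on the scanned square gives the following data: a finite set $Q$ of *letters*, distinct letters $o,w,b$, a set of *output letters* containing none of these three, and a function $\delta:Q^3\to Q\setminus\{o\}$. They have the property that the array
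$$\tau(0,0)=o,\qquad\tau(0,j+1)=w,\qquad\tau(i+1,0)=b,$$
$$\tau(i+1,j+1)=\delta\bigl(\tau(i,j),\tau(i+1,j),\tau(i+2,j)\bigr)$$
contains an output letter $\tau(k,j)$ for some $j$ exactly when $k\in E$. (The letter $b$ is the blank, $w$ is the left wall, and $\delta(o,b,b)$ puts the head on square 1.)

The *colours* are the letters and three further symbols, $\circ$, $\mathsf{flag}$ and $\mathsf{signal}$.

**Definition.** A *board* consists of a set $X$ of columns, a set $Y$ of rows, injections $s:X\to X$ and $s:Y\to Y$, a set of *marked* columns, and a set of colours for each *position* $(x,y)\in X\times Y$. An *origin* is a position with colour $o$. The board is *legal* if it obeys the following rules.

(R1) If $(x,y)$ has a colour, then $(sx,sy)$ has $\circ$.

(R2) If $(x_0,y_0)$ is an origin and $(x_0,y)$ has a letter, then $(x_0,sy)$ has $w$.

(R3) If $(x_0,y_0)$ is an origin and $(x,y_0)$ has a letter, then $(sx,y_0)$ has $b$.

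(R4) If $(x,y),(sx,y),(s^2x,y)$ have letters $q,q',q''$, then $(sx,sy)$ has $\delta(q,q',q'')$.

(R5) If $(x,y)$ has an output letter and some position in column $x$ has $\mathsf{flag}$, then $(x,y)$ has $\mathsf{signal}$.

(R6) If $x$ is marked and $(sx,y)$ has $\mathsf{signal}$, then $(x,y)$ has $\mathsf{signal}$.

(N1) There is at most one origin. Its column is not in $s(X)$ and its row is not in $s(Y)$.

(N2) No position has two letters.

(N3) No position in the column of an origin has $\mathsf{signal}$.

A legal board stays legal if we pass to subsets of $X$ and $Y$ closed under $s$, or remove marks. If $(x_0,y_0)$ is an origin, then (R2)–(R4) give $(s^ix_0,s^jy_0)$ the letter $\tau(i,j)$.

### 3.2 CONFIGURATIONS

A *partial plane* is an incidence structure of points and lines in which two distinct points lie on at most one line. Incident elements are called *neighbours*. Subsets of a partial plane always carry the induced incidence.

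A *plane* is a nonempty partial plane in which any two points lie on a line, any two lines meet, and every element has a neighbour. Degenerate planes are allowed. With a least and a greatest element added, the planes are exactly the modular lattices of length 3. A *subplane* is a sublattice of length 3.

Let $\Lambda$ be the finite set of *labels* $1,2,3,4$ and $(\gamma,i)$, where $\gamma$ is a colour and $i\in\{1,2,3\}$. A *frame* in a partial plane is a family of distinct lines $A_\lambda,A_\lambda',A_\lambda''$ $(\lambda\in\Lambda)$ such that $A'_\lambda$ and $A''_\lambda$ meet in a point $P_\lambda$, the $P_\lambda$ are distinct, and no $P_\lambda$ lies on any $A_\mu$. We list the lines of a frame in a fixed order as $f_1,\dots,f_r$, where $r=3|\Lambda|$.

A *configuration* is a partial plane with a frame and a set of *marked* lines. Its *constants* are the $P_\lambda$ and the $A_\lambda$. An element which is not a constant is *plain* if it has no constant neighbour. It has *label* $\lambda$ if its only constant neighbour is $P_\lambda$ (for a line) or $A_\lambda$ (for a point).

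A *column* is a line with label 1. A column $x'$ is the *successor* $sx$ of a column $x$ if there is a path
$$x,\ p,\ \ell,\ p',\ x'$$
of neighbours with labels $1,1,2,2,1$. In such a path
$$p=x\wedge A_1,\qquad \ell=p\vee P_2,\qquad p'=\ell\wedge A_2,\qquad x'=p'\vee P_1 .$$
So each term determines the next, and in the same way each determines the preceding one. In particular $s$ is a partial injection. *Rows* and their successors are defined likewise, with labels $3,4$ in place of $1,2$.

A *$\gamma$-gadget* consists of eight elements: a plain point $z$, a plain line $m$, and for $i=1,2,3$ a line $\ell_i$ and a point $p_i$ with label $(\gamma,i)$, such that each $z,\ell_i,p_i,m$ is a path. We then say that $z$ has *colour* $\gamma$. A point may have several colours. Gadgets have two properties that we need.

(G1) A gadget is generated by $z$ and the constants, since $\ell_i=z\vee P_{(\gamma,i)}$, $p_i=\ell_i\wedge A_{(\gamma,i)}$ and $m=p_1\vee p_2$.

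(G2) Each element of a gadget has three neighbours that are constants or belong to the gadget.

Call a column or row *active* if it passes through a coloured point. A coloured point lies on at most one column and at most one row.

**Definition.** A configuration is *legal* if the following hold.

(L1) Every coloured point lies on a column $x$ and a row $y$ such that $sx$ and $sy$ exist and meet in a point of colour $\circ$.

(L2) The active columns and rows form a legal board. Here $(x,y)$ has the colours of the point $x\wedge y$ if that point exists, and no colour otherwise. The marks are those of the configuration.

By (L1) the active columns and rows are closed under $s$, so (L2) makes sense. Legality is expressed by one first order sentence.

**Lemma 3.1.** *Let a plane be a legal configuration. Then each subplane containing the frame is legal, and remains so if marks are removed.*

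*Proof.* By (G1), a point of the subplane has the same colours there as in the whole plane. The column and row of a coloured point, the paths to their successors, and the meet of these successors are all generated by the point and the constants. This gives (L1). The board of the subplane is obtained from the original board by passing to subsets closed under $s$ and removing marks. ∎

Every countable partial plane is contained in a plane, its *free completion* [8]. If necessary, first add isolated elements so that there are at least two points and two lines. Then repeatedly choose two points, or two lines, with no common neighbour, and add a new element incident with just these two. Do this so that every pair is eventually treated. New lines are not marked.

**Lemma 3.2.** *The free completion of a countable legal configuration is legal.*

*Proof.* Old elements keep their labels. If a gadget contained new elements, then by (G2) the last of them to be added would have had three neighbours when it was added. So there are no new gadgets. Hence (L1) still holds and the board is unchanged. ∎

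We shall also enlarge configurations by two operations.

(O1) Given a column $x$ that does not meet $A_1$, add four new elements $p,\ell,p',x'$, with only the incidences needed to make $x'=sx$. The new column again does not meet $A_1$. The same operation applies to a row that does not meet $A_3$.

(O2) Given a column and a row that do not meet, add a new point $z$ on both. For each colour $\gamma$ in a chosen set, add seven new elements, with only the incidences needed to form a $\gamma$-gadget with $z$.

**Lemma 3.3.** *These operations produce partial planes, preserve labels, and create no gadgets except those added in* (O2).

*Proof.* Add the elements in the order $p,\ell,p',x'$ in (O1), and in the order $z,\ell_i,p_i,m$ in (O2). At each step, no two neighbours of the element being added already have a common neighbour. For the first element this is the hypothesis of the operation. For the others it follows from the labels and the fact that no two constants are incident. So the result is a partial plane. No incidences between old elements are added, so labels are preserved.

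The elements added in (O1) have labels that do not occur in gadgets. In (O2), each of the seven new elements of an added gadget has exactly three neighbours. By (G2), a gadget containing one of them contains all its nonconstant neighbours. It therefore contains all seven and $z$, and so is the added gadget. A gadget containing $z$ must contain one of the new lines, since the other neighbours of $z$ are a column and a row. ∎

### 3.3 DEFINITION OF THE VARIETY

**Definition.** A *tower* is a modular lattice with an element $e$, its *waist*, such that:

- the elements below $e$ form a lattice of length at most 3;
- the elements above $e$ form a lattice of length at most 2;
- every $c$ incomparable with $e$ covers $c\wedge e$ and is covered by $c\vee e$.

A tower has length at most 5. It is *full* if its length is 5.

Full towers have an explicit description. The interval $\Pi=[0,e]$ is a plane. Let $U$ be the set of elements strictly between $e$ and $1$, and let $C$ be the set of elements incomparable with $e$. For $c\in C$ put $c^-=c\wedge e$ and $c^+=c\vee e$. By the height formula, $c$ has height 3, $c^-$ is a line of $\Pi$, and $c^+\in U$. Moreover
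$$c^-=d^-\iff c^+=d^+\qquad(c,d\in C). \tag{5}$$
Indeed, if $c\ne d$ and $c^-=d^-$, then $c\vee d$ has height 4. It therefore lies above $e$, and equals both $c^+$ and $d^+$. The converse is dual.

Conversely, suppose we are given a plane $\Pi=[0,e]$, a nonempty set $U$, and a set $C$ with maps $c\mapsto c^-$ into the lines and $c\mapsto c^+$ into $U$ which satisfy (5). Order $\Pi\cup U\cup C\cup\{1\}$ by adding the relations $e<u<1$ for $u\in U$ and $c^-<c<c^+$ for $c\in C$. The result is a lattice $T(\Pi,U,C)$. For $x\le e\le y$ and distinct $c,d\in C$, its operations are
$$
\begin{aligned}
x\wedge c&=x\wedge c^-, & x\vee c&=c\ \text{ if }x\le c^-,\ \text{ and }c^+\text{ otherwise},\\
y\vee c&=y\vee c^+, & y\wedge c&=c\ \text{ if }y\ge c^+,\ \text{ and }c^-\text{ otherwise},\\
c\wedge d&=c^-\wedge d^-, & c\vee d&=c^+\vee d^+ .
\end{aligned}\tag{6}
$$
The height formula holds in each case; in the last line this uses (5). So $T(\Pi,U,C)$ is a full tower.

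The *weight* of a line $\ell$ is the number of $c\in C$ with $c^-=\ell$. A *weighted frame* of a full tower is a frame $f_1,\dots,f_r$ of $\Pi$ in which each $f_i$ has weight at least $i+1$. If there is a frame, then $e$ is the join of the elements of height 2. So these notions do not depend on a choice of waist.

**Definition.** Let $\mathcal K$ consist of the towers which are not full, the full towers with no weighted frame, and the full towers with a weighted frame satisfying the following two conditions.

(T1) Each $f_i$ has weight exactly $i+1$, and every other line has weight at most 1.

(T2) The plane $\Pi$, with this frame and with the lines of positive weight marked, is a legal configuration.

The variety $\mathcal L_E$ is the variety generated by $\mathcal K$.

Under (T1) there is only one weighted frame, as one sees by identifying $f_r,f_{r-1},\dots$ in turn. The class $\mathcal K$ is defined by one first order sentence in the language of lattices.

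### 3.4 THE VARIETY IS FINITELY BASED

**Lemma 3.4.** (a) *Every member of $\mathcal K$ embeds in a full member of $\mathcal K$.*

(b) *If $L\in\mathcal K$, then each sublattice of $L$ of length 5 containing the waist is in $\mathcal K$.*

(c) *If $L\in\mathcal K$, then each simple homomorphic image of a sublattice of $L$ is in $\mathcal K$.*

*Proof.* (a) A tower which is not full becomes full when chains are added at its bottom and top. If something is added at the bottom, the resulting plane has only one point. If something is added at the top, then $|U|=1$, and by (5) at most one line has positive weight. In either case there is no weighted frame.

(b) Any sublattice containing the waist is a tower. If it has length 5, its heights agree with those of $L$, and its weights are at most those of $L$. A weighted frame of the sublattice is then a weighted frame of $L$. So (T1) is inherited, and (T2) is inherited by Lemma 3.1.

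(c) By (a) we may assume that $L$ is full. Let $M$ be a simple image of a sublattice $S$.

Suppose first that $e\in S$. Then $S$ is a tower. So is $M$, because a surjective homomorphism takes a covering pair to a covering pair or to one element. If $M$ is not full, it is in $\mathcal K$. If $M$ is full, then $M\cong S$ by Fact 1.3, and (b) applies.

Now suppose that $e\notin S$. We claim that $S$ embeds in a finite product of lattices of length at most 3.

If $c\mapsto c^-$ is injective on $S\cap C$, then (5) and (6) show that $x\mapsto(x\wedge e,x\vee e)$ embeds $S$ in $[0,e]\times[e,1]$.

Otherwise $S$ contains distinct $c,d\in C$ with $c^-=d^-$. It then contains $\ell=c^-$ and $u=c^+$. By (6), every $x$ outside $[0,\ell]\cup[\ell,u]\cup[u,1]$ satisfies $(x\vee\ell)\wedge u=e$. So $S$ lies in the union of these three consecutive intervals, and this union embeds in their product. Each has length at most 2. This proves the claim.

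By congruence distributivity, the simple lattice $M$ is an image of a sublattice of one factor. So it has length at most 3, and is a tower with waist $1$ which is not full. ∎

**Theorem 3.5.** *The nontrivial finitely subdirectly irreducible members of $\mathcal L_E$ are the simple members of $\mathcal K$, and $\mathcal L_E$ is finitely based.*

*Proof.* The first assertion follows from Facts 1.2(a) and 1.3 and Lemma 3.4(c). By Fact 1.2(b), it remains to express simplicity of a modular lattice of length at most 5 by one sentence.

Consider the graph whose vertices are the prime quotients and whose edges are the transpositions. Fix a maximal chain $z_0<\dots<z_h$. Given a prime quotient $a/b$, take the least $i$ with $a\wedge z_i\not\le b$. Then $a\wedge z_i$ covers $a\wedge z_{i-1}$, so $b\wedge z_i=a\wedge z_{i-1}$. Hence $(a\wedge z_i)/(a\wedge z_{i-1})$ transposes up to both $a/b$ and $z_i/z_{i-1}$.

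The graph is therefore covered by at most five balls of radius 2. A shortest path has at most five vertices in each ball. So the lattice is simple if and only if any two prime quotients are connected by at most 24 transpositions. This is a first order condition. ∎

## §4. NON-UNIFORM SOLVABILITY OF THE WORD PROBLEM FOR $\mathcal L_E$

**Theorem 4.1.** *The set $E$ is recursive in the equational theory of $\mathcal L_E$.*

*Proof.* For $k\ge1$ we build a finite configuration $H_k$. Start with the lines of a frame and the points $P_\lambda$, with only the required incidences. Add a column $x_0$ incident only with $P_1$, and a row $y_0$ incident only with $P_3$. Use (O1) to add the columns $x_i=s^ix_0$ for $1\le i\le k$. Use (O2) to add the points $x_i\wedge y_0$, with colour $o$ for $i=0$, colour $b$ for $0<i<k$, and colours $b$ and $\mathsf{flag}$ for $i=k$. Mark the lines of the frame and $x_0,\dots,x_{k-1}$.

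Let $\sigma_k$ be a sentence saying that the lattice is a full tower whose plane contains a copy of $H_k$, in which the frame is weighted and $x_0,\dots,x_{k-1}$ have positive weight. It can be computed from $k$.

*If $k\in E$, then no member of $\mathcal K$ satisfies $\sigma_k$.* Such a member would give a legal board with origin $(x_0,y_0)$. Some position $(x_k,s^jy_0)$ has an output letter, and so has $\mathsf{signal}$ by (R5). By (R6), so does $(x_0,s^jy_0)$. This contradicts (N3).

*If $k\notin E$, then some simple member $L_k$ of $\mathcal K$ satisfies $\sigma_k$.* Consider the board on $\mathbb N\times\mathbb N$ in which $(i,j)$ has the letter $\tau(i,j)$, has $\circ$ when $i,j\ge1$, and has $\mathsf{flag}$ when $(i,j)=(k,0)$. Mark the columns $0,\dots,k-1$. This board is legal, since (R5) never applies. By Lemma 3.3, continued use of (O1) and (O2) enlarges $H_k$ to a legal configuration with this board. Let $\Pi$ be its free completion, which is legal by Lemma 3.2.

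Form $L_k=T(\Pi,U,C)$ with one element of $U$ for each marked line, giving $f_i$ weight $i+1$ and giving $x_0,\dots,x_{k-1}$ weight 1. Then $L_k\in\mathcal K$, and $L_k$ satisfies $\sigma_k$.

Before the completion, no line passed through two of the $P_\lambda$. So no three of them are collinear in $\Pi$. Thus $\Pi$ is a nondegenerate projective plane, and $[0,e]$ is simple. The interval $[e,1]$ is simple because $|U|\ge3$. If $u\in U$ corresponds to $f_1$, then $[f_1,u]$ has length 2 and three atoms, so it is simple too. A nontrivial congruence of $L_k$ collapses a prime quotient of any given maximal chain, by the proof of Theorem 3.5. Taking a chain through $e$, we see that it collapses $[0,e]$ or $[e,1]$. It then collapses $[f_1,u]$, and so both $[0,e]$ and $[e,1]$. Hence $L_k$ is simple.

Let $\mathcal K_k$ be the class of members of $\mathcal K$ in which $\sigma_k$ fails. If $k\in E$, then $\mathcal K_k=\mathcal K$.

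If $k\notin E$, we claim that $L_k$ is not in the variety generated by $\mathcal K_k$. Otherwise, by Fact 1.2(a), it is an image of a sublattice of some $L\in\mathcal K_k$. Since $L_k$ has length 5, Fact 1.3 shows that it embeds in $L$. The embedding preserves heights and the waist, and does not decrease weights. So $L$ satisfies $\sigma_k$, a contradiction.

Thus $k\notin E$ if and only if some identity of $\mathcal K_k$ fails in $\mathcal L_E$. By the completeness theorem, the identities of $\mathcal K_k$ can be enumerated uniformly in $k$. So the complement of $E$ is recursively enumerable in the equational theory of $\mathcal L_E$. As $E$ is itself recursively enumerable, the theorem follows. ∎

## §5. SOLVABILITY OF THE WORD PROBLEM FOR $\mathcal L_E$

### 5.1 PLAN OF THE PROOF

**Theorem 5.1.** *There is an algorithm which, given a finite presentation with $n$ generators and the finite set $E\cap\{1,\dots,n\}$, solves the word problem of that presentation in $\mathcal L_E$.*

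The consequences of a presentation can be enumerated, by Theorem 3.5. We shall enumerate the equations that are not consequences, by means of finite certificates. A certificate is a finite piece of a tower which refutes the equation and is guaranteed to extend to a member of $\mathcal K$. We treat finite pieces of boards in 5.2, of planes in 5.3, and of towers in 5.4.

### 5.2 FINITE PIECES OF BOARDS

A *diagram* is defined like a board, except that its sets $X_0,Y_0$ of columns and rows are finite and the injections $s$ may be partial.

The *span* of a diagram is the following board. To each column or row without a successor, attach an infinite chain of new unmarked successors. Then take the least colouring which contains the given one and is closed under (R1)–(R6). The elements of $X_0$ and $Y_0$, and the positions in $X_0\times Y_0$, are called *old*. A predecessor of an old element is old.

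A diagram is *good* if its span is legal and no old position acquires a new colour.

**Lemma 5.2.** *The restriction of a legal board to finite sets of columns and rows is a good diagram.*

*Proof.* There is a unique map from the span to the board which fixes the old elements and commutes with $s$. By induction on applications of the rules, it preserves colours. So old positions acquire no new colours, and the span satisfies (N2), (N3) and the second part of (N1). No rule produces $o$, so every origin of the span is old. Hence there is at most one. ∎

**Lemma 5.3.** *Given $E\cap\{1,\dots,n\}$, one can decide whether a diagram with at most $n$ marked columns is good.*

*Proof.* No rule produces $o$ or $\mathsf{flag}$. So (N1) can be tested in the diagram, and we assume that it holds. If there is an origin $(x_0,y_0)$, call the columns $x_i=s^ix_0$ and the rows $y_j=s^jy_0$ *standard*. By (N1) and injectivity these are distinct, and a predecessor of a standard element is standard. If there is no origin, nothing is standard. Define the *depth* $d$ to be $0$ on old elements and $t$ on the $t$-th element of an attached chain.

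*Step 1. In a nonstandard row, letters occur only in old columns.*

Rule (R2) acts only in the old column $x_0$, and (R3) acts only in a standard row. Suppose (R4) puts a letter at $(sx,sy)$ with $sy$ nonstandard. Then $y$ is nonstandard, so $s^2x$ is old by induction. Hence $sx$ is old.

*Step 2. We can compute the letters of any position, and all the colours of the old positions.*

Let $\Omega_N$ consist of the positions $(x,y_j)$ with $d(x)+j\le N$, and the positions $(x,y)$ with $x$ old, $y$ nonstandard and $d(y)\le N$. This set is finite. By Step 1, every position with a letter is in some $\Omega_N$. If an application of (R2), (R3) or (R4) has its conclusion in $\Omega_N$, then its premises are in $\Omega_N$. For (R4) this follows from $d(s^2x)\le d(sx)+1$ in standard rows, and from Step 1 in the others. So the letters in $\Omega_N$ are found by a finite closure.

A position $(x,y)$ has $\mathsf{signal}$ exactly when, for some $i\geq 0$,

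$(*)$ the columns $x,\dots,s^{i-1}x$ are marked, and $(s^ix,y)$ either has $\mathsf{signal}$ in the diagram or satisfies the hypothesis of (R5).

For the least such $i$ these marked columns are distinct, so $i\le n$. Thus signals are computable. Finally, an application of (R1) with an old conclusion has an old premise. This completes Step 2.

We now reject the diagram if an old position acquires a new colour or has two letters. Assume that neither happens.

*Step 3. The span satisfies* (N2).

By (N1), the rules (R2), (R3) and (R4) act on disjoint sets of positions. Each of (R2) and (R3) produces only one letter. In (R4), the position of the conclusion determines the positions of the premises. So, when the rules are applied one at a time, the first position to have two letters must be old. We have excluded this.

*Step 4. We can decide* (N3).

Assume that there is an origin. By $(*)$, it is enough to decide, for each $i\le n$, whether column $x_i$ contains an output letter. By Step 3, the only letter at $(x_i,y_j)$ is $\tau(i,j)$. So there is an output letter in a standard row of this column exactly when $i\in E$.

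Suppose that $(x_i,y)$ has an output letter, where $y$ is nonstandard of depth $t\ge1$. This letter came from (R4). Hence $i\ge1$, and $(x_{i+1},s^{-1}y)$ has a letter. If $s^{-1}y$ is not old, this letter also came from (R4). Continuing, we find a letter in column $x_{i+t}$ and a nonstandard row. By Step 1, $x_{i+t}$ is old, and so are its predecessors. Therefore $t<|X_0|$. Only finitely many nonstandard rows need to be examined, and Step 2 applies to them. ∎

### 5.3 FINITE PIECES OF PLANES

**Definition.** A *seed* is a finite configuration $G$, together with a set $X_0$ of its columns and a set $Y_0$ of its rows, such that the following hold.

(S1) Every coloured point of $G$ lies on a member of $X_0$ and on a member of $Y_0$.

(S2) Each member of $X_0$ either has a successor belonging to $X_0$, or does not meet $A_1$ in $G$. The same holds for $Y_0$ and $A_3$.

(S3) The diagram on $X_0,Y_0$ given by the successors, colours and marks of $G$ is good.

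**Lemma 5.4.** *Every seed is contained in a plane which, with the same frame and the same marked lines, is a legal configuration.*

*Proof.* By (S2), we can use (O1) to attach an infinite chain of successors to each member of $X_0\cup Y_0$ that has no successor. This supplies the columns and rows of the span. A new column meets no row, and a new row meets no column. So at each position of the span that is not old, we can use (O2) to add a point with the colours of that position.

By Lemma 3.3, no other colours arise. By (S1), every coloured point lies at a position of the span. By (S3), every position has exactly the colours it has in the span. Now (R1) gives (L1). The board of active columns and rows is a restriction of the span to sets closed under $s$, so (L2) holds. Take the free completion and apply Lemma 3.2. ∎

**Lemma 5.5.** *Let a plane $\Pi$ be a legal configuration. Every finite subset $F$ of $\Pi$ is contained in a seed $G\subseteq\Pi$, with the frame and marks inherited from $\Pi$.*

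*Proof.* First add to $F$ the frame, the constants, and the column and row through each point of $F$ that is coloured in $\Pi$.

The *track* of an active column $x$ is the sequence $x,p,\ell,p',sx,\dots$ formed by the paths to its iterated successors. Tracks of active rows are defined in the same way. Each term of a track determines the next term and the preceding one. So a track is periodic or has no repetitions, and of two tracks that meet, one contains the other.

Among the tracks of the active columns and rows in $F$, take the maximal ones, regarded as sets. They are pairwise disjoint. Add each finite one to $F$ in its entirety. From each infinite one, add an initial segment which ends at a column or row and contains all the elements of $F$ on that track.

Let $X_0$ and $Y_0$ consist of the active columns and rows of $\Pi$ now present. Add those points $x\wedge y$, with $x\in X_0$ and $y\in Y_0$, which are coloured in $\Pi$. Finally add all gadgets of $\Pi$ at the coloured points now present. Call the resulting finite set $G$.

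The last step adds no plain points. Hence every point of $G$ has the same colours in $G$ as in $\Pi$, and (S1) holds.

The last two steps add no element with label $1,2,3$ or $4$. So the point of a track which follows the end of a chosen segment is not in $G$. The column or row at that end therefore does not meet $A_1$ or $A_3$, respectively, in $G$, and its successor in $\Pi$ is not in $X_0\cup Y_0$. For every other member of $X_0\cup Y_0$, the whole path to its successor is in $G$. This proves (S2). It also shows that the diagram of $G$ is a restriction of the board of $\Pi$. So (S3) follows from Lemma 5.2. ∎

### 5.4 COMPLETION OF THE PROOF

*Proof of Theorem 5.1.* Take a finite presentation with $n$ generators, and two terms $t,t'$. Let $\varphi$ be the formula saying that the relations hold and that $t\ne t'$. We must decide whether $\varphi$ is satisfiable in $\mathcal L_E$.

A *sketch* consists of a finite partial plane $G$, a finite nonempty set $U$, and a set $C$ of at most $n$ elements, with maps $c\mapsto c^-$ into the lines of $G$ and $c\mapsto c^+$ into $U$. We require (5), and also that any two lines of positive weight meet in $G$. Weights and weighted frames are defined as for towers. For every plane $\Pi$ containing $G$, the tower $T(\Pi,U,C)$ has the same weighted frames as the sketch.

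Given values for the generators in $\{0,e,1\}\cup G\cup U\cup C$, we can try to evaluate the terms of $\varphi$ using (6). The attempt fails only if it calls for a join of two points, or a meet of two lines, that is missing from $G$. If it succeeds, the values obtained are correct in $T(\Pi,U,C)$ for every plane $\Pi$ containing $G$.

A *certificate* is a sketch with values for the generators such that:

(a) the evaluation succeeds and makes $\varphi$ true;

(b) either there is no weighted frame, or there is one satisfying (T1) and $G$ is a seed for some choice of $X_0,Y_0$, with this frame and with the lines of positive weight marked.

A sketch has at most $n$ marked lines. So by Lemma 5.3 we can recognize certificates, given $E\cap\{1,\dots,n\}$. We claim that a certificate exists if and only if $\varphi$ is satisfiable in $\mathcal L_E$.

Given a certificate, extend $G$ to a plane $\Pi$. Use the free completion if there is no weighted frame, and Lemma 5.4 otherwise. Then $T(\Pi,U,C)$ is in $\mathcal K$, and $\varphi$ holds in it.

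Conversely, suppose that $\varphi$ is satisfiable in $\mathcal L_E$. Pass to a subdirectly irreducible quotient that separates $t$ from $t'$. By Theorem 3.5 and Lemma 3.4(a), $\varphi$ is satisfied in a full tower $T(\Pi,U,C)\in\mathcal K$. Delete from $C$ every element that is not the value of a generator. By (6) what remains is a sublattice, and by Lemma 3.4(b) it is in $\mathcal K$. So we may assume that $|C|\le n$.

Choose a finite set $G$ of points and lines of $\Pi$ containing the lines of positive weight, their pairwise meets, and all points and lines which are values of generators or are needed to evaluate $\varphi$. If there is a weighted frame, enlarge $G$ to a seed by Lemma 5.5. Replace $U$ by a finite nonempty subset containing the $c^+$ and the other elements needed. The result is a certificate, and the claim is proved.

The algorithm searches simultaneously for a certificate, and for a derivation of $t=t'$ from the relations and a finite basis of $\mathcal L_E$. Exactly one of the two searches succeeds. ∎

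For fixed $n$, the finite set $E\cap\{1,\dots,n\}$ can be built into this algorithm. This gives part (i) of Theorem B. Theorem 5.1 also shows that the uniform word problem is recursive in $E$. The equational theory is the special case with no relations, and $E$ is recursive in it by Theorem 4.1. This gives part (ii). Since $\mathcal L_E$ is finitely based by Theorem 3.5, Theorem B is proved.
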